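# The Effective Couplings of Affine ADE Quivers to All Orders at Strong Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the strong coupling expansion of the planar circular Wilson loops, and hence of the effective couplings of Mitev and Pomoni, for every affine ADE $\mathcal N=2$ quiver at arbitrary fixed ratios of the gauge couplings. All orders follow by an algebraic recursion from integrals along one curve, on which all fundamental characters but one are constant. We bound the remainder and show that the solution is the unique minimum of the planar action. The first three corrections to the Wilson loops are given explicitly. The first two are governed by a sum of trilogarithms over the positive roots.

## I. Introduction and Summary

Localization [1] reduces the circular Wilson loop $W_k$ at the $k$-th node of an $\mathcal N=2$ quiver to a matrix integral. Mitev and Pomoni [2] used it to define effective couplings $f_k$ by
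$$W_k=W^{\mathcal N=4}(16\pi^2f_k),\qquad W^{\mathcal N=4}(\lambda)=2I_1(\sqrt\lambda)/\sqrt\lambda .$$
For the cyclic quivers they computed the weak coupling series and the leading strong coupling term, which is the harmonic mean of the couplings (see [3] for two nodes).

The next term is fixed by the limit of $W_k/W^{\mathcal N=4}$. Zarembo [4] found this limit for two nodes, and Ouyang [5] conjectured it for all cyclic quivers. At equal couplings, systematic expansions of correlators are known [6,7]. Most recently, Bercini, Bozkurt, Komatsu, Lefundes and Pomoni [8] expressed the observables of any conformal quiver through a block Bessel kernel, assuming one-cut densities. At strong coupling they give the order-one shifts of the endpoints for cyclic quivers, report agreement with [4,5], and expand the two-node Wilson loop through relative order $1/\lambda$.

In this letter we obtain all orders for all affine ADE quivers, without the one-cut assumption.

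Consider a quiver with $r$ nodes, affine Cartan matrix $a$ and Dynkin labels $n$, so that $an=0$. The gauge group is $\prod_k SU(n_kN)$, the couplings are $\lambda_k=g_{{\rm YM},k}^2n_kN$, and the orbifold group has order $|\Gamma|=n\cdot n$. We set
$$\frac1\lambda=\frac1{|\Gamma|}\sum_k\frac{n_k^2}{\lambda_k},\qquad \theta_k=\frac{2\pi n_k\lambda}{|\Gamma|\lambda_k}.\tag{1}$$
Since $n\cdot\theta=2\pi$, we may view $\theta$ as a point of the open fundamental alcove of the finite Lie algebra, with $\alpha_k(\theta)=\theta_k$ for the simple roots. Roots have squared length 2. A tangent vector $v$ has components $v_k=(\alpha_k,v)$, where $\alpha_0$ is the lowest root. The orbifold point is $\theta^o=2\pi n/|\Gamma|$.

Let $\chi_j(\vartheta)$ be the fundamental characters of $e^{i\vartheta}$. Let $\star$ be the trivalent node of the finite diagram, or the middle node of $A_{r-1}$ for even $r$. The curve $\vartheta(t)$ is defined by
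$$\chi_j(\vartheta(t))=\chi_j(\theta)+t\,\delta_{j\star},\qquad\vartheta(0)=\theta.\tag{2}$$
We show that, for signs $\kappa_k$ alternating along the quiver, $F_k(t)=\vartheta_k(\kappa_kt)$ decreases from $\theta_k$ to zero on an interval $[0,t_k]$ and is imaginary beyond it. Define
$$X_k(s)=-\int_0^{t_k}t^{-2s}dF_k,\qquad Y_k(s)=\int_{t_k}^\infty t^{-2s}d|F_k|,\qquad\gamma(s)=\frac{\Gamma(1-s)^2}{\Gamma(1-2s)}.\tag{3}$$
For a cyclic quiver put $\theta_k=\phi_{k+1}-\phi_k$ and $T(\phi)=\prod_j2\sin\frac{\phi-\phi_j}2$. Then
$$X_k=\int_{\phi_k}^{\phi_{k+1}}\frac{d\phi}{[T(\phi)^2]^s},\qquad Y_k=\int_{-\infty}^\infty\frac{dy}{[T(\phi+iy)^2]^s},\tag{4}$$
with any $\phi\in(\phi_k,\phi_{k+1})$ in the second integral. For odd $r$ we take (4) as the definition.

**Result.** *Let $\theta$ range over a compact subset of the open alcove. For large $\lambda$, each planar eigenvalue density is supported on one interval. The quantity $L_k=\ln[W_k/W^{\mathcal N=4}(\lambda)]$ has a uniform asymptotic expansion to all orders in $\lambda^{-1/2}$, generated by (19) and (20). It begins with*
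$$L_k=\ln w_k(\Theta)+\frac34\Big(\frac1\lambda+\frac1{\lambda^{3/2}}\Big)\mathcal Z(\theta)+O(\lambda^{-2}),\qquad w_k=\frac{|\Gamma|}{n_k}Y_k(1),\tag{5}$$
*where*
$$\mathcal Z=2|\Gamma|\sum_{\alpha>0}\big[{\rm Cl}_3(\alpha(\theta))-{\rm Cl}_3(\alpha(\theta^o))\big],\qquad c=-\frac{\nabla\mathcal Z}{|\Gamma|}=2\sum_{\alpha>0}\alpha\,{\rm Cl}_2(\alpha(\theta)),\tag{6}$$
$$\Theta=\theta+\frac{c}{2\sqrt\lambda}+\frac{3c-c'c}{8\lambda}+\frac{6c-3c'c+2c'c'c-2c''(c,c)+3(C_3-C_2'c-2\mathcal Z\theta)}{16\lambda^{3/2}}.\tag{7}$$

Here ${\rm Cl}_2(x)=\sum_j j^{-2}\sin jx$ and ${\rm Cl}_3(x)=\sum_j j^{-3}\cos jx$. Primes denote derivatives along the alcove, so that $c'$ is a matrix. The vectors $C_2$ and $C_3$ are the Taylor coefficients in
$$\gamma(s)X(s)=\theta+cs+C_2s^2+C_3s^3+\cdots.$$

Inverting $W^{\mathcal N=4}$ gives the effective couplings,
$$4\pi\sqrt{f_k}=\sqrt\lambda+\Big(1+\frac3{2\sqrt\lambda}+\frac{15}{8\lambda}+\frac{15}{8\lambda^{3/2}}\Big)L_k-\Big(\frac3{4\lambda}+\frac3{\lambda^{3/2}}\Big)L_k^2+\frac{L_k^3}{2\lambda^{3/2}}+O(\lambda^{-2}).\tag{8}$$
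For cyclic quivers the first term is the result of [2], and we do not claim $w_k$ as new. To our knowledge the new results are $w_k$ for $\hat D$ and $\hat E$, the corrections for general cyclic quivers, and the two-node terms beyond $1/\lambda$.

Several ideas are borrowed. The Wiener–Hopf treatment of the spectral edge comes from [9,4]. Weyl reflections across cuts occur in Kostov's ADE matrix models [10], and Nekrasov and Pestun [11] solve such conditions with characters. The direction $\chi_\star$ was singled out by Dubrovin and Zhang [12] in their work on Frobenius manifolds.

## II. The saddle point and the role of convexity

Put $\tau_k=8\pi^2n_k/\lambda_k$, and write $\bar v=n\cdot v/|\Gamma|$ for any vector $v$. Then $\bar\tau=8\pi^2/\lambda$ and $\tau=|\Gamma|\bar\tau\theta/2\pi$.

As in [2], we take the planar limit first and drop instantons. The densities $\rho_k\ge0$ have mass $n_k$ and zero mean, and they minimize
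$$\mathcal F=\sum_k\tau_k\int x^2\rho_k-\sum_{k,l}\iint\Big[\delta_{kl}\ln|x-y|+\frac{a_{kl}}2\ln H(x-y)\Big]\rho_k(x)\rho_l(y),$$
where
$$\ln H(x)=\int_0^\infty\frac{d\omega}\omega\,\frac{1-\cos\omega x-\omega^2x^2/2}{2\sinh^2(\omega/2)}.$$
The Wilson loops are $n_kW_k=\int e^{2\pi x}\rho_k$.

On variations with zero mass and zero mean, the quadratic part of $\mathcal F$ is
$$\int_0^\infty\frac{d\omega}\omega\,\delta\hat\rho^\dagger S\,\delta\hat\rho,\qquad S=1+\frac a{4\sinh^2(\omega/2)}\ge1 .$$
Thus $\mathcal F$ is strictly convex. A set of densities is its unique minimum if each $U_k=\delta\mathcal F/\delta\rho_k$ is constant on the support of $\rho_k$ and no smaller outside.

We write $\rho_k(x)=\frac1{2\pi}\int\sigma_k\big(\sqrt{x^2+y^2}\big)dy$ as the projection of a radial function on the plane. Then $\hat\rho_k(\omega)=\int\sigma_k(z)J_0(\omega z)z\,dz$, and $S$ acts on $\sigma$ as a Fourier multiplier. The identity $\sin\omega x=\omega\int_0^xJ_0(\omega z)z\,dz/\sqrt{x^2-z^2}$ gives
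$$\frac12U_k'(x)=\tau_kx-\int_0^\infty(S\hat\rho)_k\sin\omega x\,d\omega=\int_0^x\frac{E_k(z)\,z\,dz}{\sqrt{x^2-z^2}},\qquad E=\tau-S\sigma .$$
It therefore suffices to find radii $\mu_k$ and a bounded $\sigma$ such that
$$\int\sigma_kz\,dz=n_k,\qquad\begin{cases}\sigma_k>0,\ E_k=0&\text{for }z<\mu_k,\\ \sigma_k=0,\ E_k>0&\text{for }z>\mu_k.\end{cases}\tag{9}$$

## III. The edge problem

At strong coupling all $\mu_k$ lie within a bounded distance of one large radius $R$. Put $\xi=2\pi(z-R)$ and $s=i\omega/2\pi$, so that
$$S=1-\frac a{4\sin^2\pi s}.$$
The inverse $S^{-1}$ is even and regular at $s=0$, where it maps $v$ to $\bar vn$.

If the curvature of the discs is ignored, the transforms $\mathcal A=-\int e^{s\xi}d\sigma$ and $\mathcal B=\int e^{s\xi}dE$ obey $\mathcal B=S\mathcal A$. We claim that this problem is solved by
$$\mathcal A=\frac{|\Gamma|\bar\tau}2\,\frac{sY(s)}{\gamma(-s)},\qquad\mathcal B=\frac{|\Gamma|\bar\tau}{2\pi}\,\gamma(s)X(s),\tag{10}$$
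with edges at $\xi_k=2\ln(2/t_k)$.

Call a vector of measures *inner* if its $k$-th component is an atom at $\xi_k$ plus a bounded, exponentially decaying density on $\xi<\xi_k$. Define *outer* in the same way on $\xi>\xi_k$. The precise claim is:

- **(E1)** $\mathcal B=S\mathcal A$, $\ \mathcal B(0)=\tau$ and $\mathcal A=\bar\tau n+O(s^2)$.
- **(E2)** $\mathcal A$ and $\mathcal B$ are Laplace transforms of an inner and an outer measure. The edges, and the measures as seen from the edges, depend smoothly on $\tau$.
- **(E3)** The profiles $\sigma_k$ and $E_k$ have positive lower bounds on their half-lines.

We first assume that the quiver is bipartite, with colouring $\kappa_k=\pm1$.

*Group theory.* The affine Weyl group is generated by the reflections $P_k:\vartheta_l\mapsto\vartheta_l-a_{lk}\vartheta_k$. We use three standard facts [13]. Its stabilizers are generated by reflections. The $\chi_j$ are global coordinates on its complex quotient. Their squared Jacobian is a constant multiple of
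$$D=\prod_{\alpha>0}4\sin^2\frac{\alpha(\vartheta)}2 .$$
The tables of fundamental weights $\Lambda_j$ give
$$|\Lambda_\star|^2=\frac{|\Gamma|}4\equiv m,\qquad|\Lambda_j|<|\Lambda_\star|\ \ (j\ne\star),\qquad\sum_{\alpha>0}(\alpha,\Lambda_\star)=rm,\tag{11}$$
with $m=r/4,\ r-3,\ 6,\ 12,\ 30$ for $A_{r-1},D_{r-1},E_6,E_7,E_8$.

The invariant $D$ is a combination of monomials in the $\chi_j$ whose highest weights are dominated by $\sum_{\alpha>0}\alpha$. Pair these weights with $\Lambda_\star$, and note that $m_j=(\Lambda_j,\Lambda_\star)>0$. It follows that along (2), $D$ is a polynomial in $t$ of degree at most $r$, whose $t^r$ coefficient is independent of $\theta$. It does not vanish at $t=0$.

*Branch points.* Call $\theta$ *good* if $\vartheta(t)$ is analytic in the upper half-plane, continuous up to the real axis, and satisfies
$$\overline{\vartheta(t)}=\Big(\prod_{k:\ \kappa_kt>t_k}P_k\Big)\vartheta(t),\qquad t\in\mathbb R,\tag{12}$$
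for some $t_k>0$. The reflections in the product have the same colour, so they commute.

If $\theta$ is good, continuity gives $\vartheta_k(\kappa_kt_k)=0$. The monodromy around this point is an involution, so $\vartheta$ is analytic in $\sqrt{t-\kappa_kt_k}$. Each vanishing factor of $D$ then contributes at least a simple zero in $t$, and the $r$ nodes exhaust the degree of $D$. Hence $D$ has degree exactly $r$, no other factor vanishes, and each $\vartheta_k^2$ has a simple zero. This holds also when some $t_k$ coincide.

The good set is open. Near a branch point the stabilizer is generated by commuting $P_k$. The corresponding $\vartheta_k^2$, and the components of $\vartheta$ orthogonal to those roots, are therefore analytic in $(t,\theta)$. Vary $\theta$ slightly and move outwards from $t=0$. Each simple zero of the real function $\vartheta_k^2$ persists and stays real, and passing it adds $P_k$ to (12). These are all $r$ zeros of $D$.

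The good set is also closed in the open alcove. The zeros of $D$ vary continuously and can reach neither $0$ nor $\infty$, so (12) passes to limits.

It remains to find one good point. Put $\tilde n_k=\kappa_kn_k$. Then $a\tilde n=4\tilde n$, so $\tilde n=\frac14\sum_k\tilde n_k\alpha_k$ is a tangent vector of squared length $m$. Since $an=0$, the curve
$$\vartheta(t)=\theta^o-\frac{\tilde n}m\arcsin\frac t2\tag{13}$$
obeys (12) with all $t_k=2$. Its characters are therefore entire in $t$, and they grow at most like $|t|^{|\Lambda_j|/\sqrt m}$. By (11) they are constant for $j\ne\star$.

The curve is not constant, so $\chi_\star$ is exactly linear in $t$. This forces $\tilde n$ to be Weyl conjugate to $\Lambda_\star$, and the slope to have modulus one. The slope is real, and we choose the overall sign of $\kappa$ to make it $+1$. Thus (13) solves (2) and $\theta^o$ is good. By connectedness every $\theta$ is good.

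*Large $t$.* In the upper half-plane write
$$\vartheta=\theta^o-\frac{i\tilde n}m\ln(-it)+\eta,$$
and divide the $j$-th equation (2) by $(-it)^{m_j/m}$. The equations become analytic in a fractional power of $1/t$. At $t=\infty$ they are independent of $\theta$, and by (13) they are solved by $\eta=0$. Since $\sum_jm_j=rm/2$, their squared Jacobian there is proportional to $\lim D/t^r\ne0$.

The implicit function theorem gives a solution $\eta=O(|t|^{-\delta})$ with $\delta>0$, analytic in $\theta$ and in that fractional power. It is our branch at $\theta^o$, and hence for all $\theta$ by continuity.

*Monotonicity.* Extend $\vartheta$ to the lower half-plane by Schwarz reflection. For $t>0$, (12) gives the following boundary values from above:
$$F_k(t)\in\mathbb R\ \ (t<t_k),\qquad F_k(t)=-iy_k(t)\ \ (t>t_k),\qquad{\rm Im}\,F_k(-t)=-\tfrac12[(2-a)y(t)]_k.\tag{14}$$
Here $y_k$ is real and is set to zero for $t<t_k$. At large $t$ we have $y_k=(n_k/m)\ln t+O(t^{-\delta})$.

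Consider the harmonic functions $h_k=-{\rm Im}(tF_k')/n_k$ on the upper half-plane. They tend to $1/m$ at infinity and vanish on $(0,t_k)$. By (14) and $an=0$, $h_k(-t)$ is a convex combination of the neighbouring $h_l(t)$. Since $F_k>0$ on $[0,t_k)$, the inverse square root singularities at the branch points are positive, so the $h_k$ are bounded below.

A negative infimum over all $k$ would thus be attained on some cut $t>t_k$. There ${\rm Re}(tF_k')=0$, so the normal derivative of $h_k$ vanishes, contradicting Hopf's lemma. Hence $h_k\ge0$, and the same lemma gives $h_k>0$ on the cut, that is, $y_k'>0$. On $(0,t_k)$ it gives $(tF_k')'<0$, and so $F_k'<0$.

*The three properties.* For $0<s<\frac12$, rotating the contour gives
$$\int_0^\infty t^{-2s}d[F_k(-t)]=e^{2\pi is}\int_0^\infty t^{-2s}dF_k(t)=-e^{2\pi is}(X_k+iY_k).$$
By (14), the imaginary part of this equation reads $2X\sin2\pi s=(4\sin^2\pi s-a)Y$. Together with $\gamma(s)\gamma(-s)=\pi s\cot\pi s$, this is $\mathcal B=S\mathcal A$. Moreover $X(0)=\theta$, $\gamma=1+O(s^2)$, and the large $t$ behaviour gives $Y=n/(2ms)+O(s)$. This proves (E1).

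Next we use
$$\frac1{\gamma(-s)}=\frac2\pi\int_0^2\frac{x^{2s}dx}{\sqrt{4-x^2}},\qquad-\frac{\gamma(s)}s=2\int_2^\infty\frac{x^{2s}dx}{\sqrt{x^2-4}}.\tag{15}$$
The profiles $\sigma_k$ and $E_k$ have transforms $\mathcal A_k/s$ and $-\mathcal B_k/s$. By (15), each is a convolution of two positive functions in the variable $\xi=2\ln(x/t)$. Both factors have an inverse square root edge, so the convolution is smooth and nonzero up to $\xi_k$. Far from the edge, one factor decays exponentially and the other approaches a positive constant exponentially. These estimates can be differentiated in $\xi$ and $\theta$, which proves (E2) and (E3).

For $A_{r-1}$, $\chi_\star$ is up to sign the constant Fourier coefficient of $T$. Hence (2) becomes $T(\phi)=\pm t$, and (3) becomes (4). For odd $r$ we repeat the couplings twice around a cycle of length $2r$. This replaces $T(\phi)$ by $\pm T(2\phi)$, so the solution (10) is periodic and descends to the odd cycle with (E1)–(E3) intact.

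## IV. Wilson loops to all orders

*The recursion.* We now restore the curvature, with $\varepsilon=1/(2\pi R)$. We evaluate the edge solution at auxiliary couplings $p$ in place of $\tau$, and take $\mu_k=R+\xi_k(p)/2\pi$ as the exact radii. Define the matrices
$$G(s)=\frac{\partial\mathcal B}{\partial p},\qquad\Phi(s)=\frac{\partial\mathcal A}{\partial p}=S^{-1}G.\tag{16}$$
We have $G(0)=1$, and homogeneity gives $Gp=\mathcal B$.

A disc of radius $z$ has transform $zI_1(2\pi sz)/2\pi s$. The kernel $e^{s\xi}$ must therefore be replaced by $\psi=zI_1(2\pi sz)/[RI_1(2\pi sR)]$, which obeys
$$\psi''-\frac\varepsilon{1+\varepsilon\xi}\,\psi'=s^2\psi .\tag{17}$$
Each order of its asymptotic series in $\varepsilon$ is $e^{s\xi}$ times a polynomial in $\xi$ and $1/s$.

Let $\psi_+$ and $\psi_-$ solve (17) with initial data $(1,0)$ and $(0,1)$ at $\xi=0$. They are entire in $s^2$. At $s=0$ we have $\psi_+=1$ and $1+2\varepsilon\psi_-=z^2/R^2$. The kernel is $\psi=\psi_++\varpi\psi_-$, with
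$$\varpi=s\frac{I_0(s/\varepsilon)}{I_1(s/\varepsilon)}\sim\sum_{i\ge0}\varpi_i\varepsilon^is^{1-i}=s+\frac\varepsilon2+\frac{3\varepsilon^2}{8s}+\frac{3\varepsilon^3}{8s^2}+\cdots.$$

We look for formal series in $\varepsilon$ satisfying
$$G(s)q(s)=b_+(s)+\varpi\,b_-(s),\qquad q=p+\frac{q_1}s+\frac{q_2}{s^2}+\cdots,\tag{18}$$
where $b_\pm$ are even and regular at $s=0$. There is exactly one solution. With superscripts denoting orders in $\varepsilon$, it has $q^{(0)}=p$ and $b_+^{(0)}+sb_-^{(0)}=\mathcal B$, and for $j\ge1$
$$\Omega^{(j)}=\sum_{i=1}^j\varpi_is^{1-i}b_-^{(j-i)},\qquad q^{(j)}=\big[G^{-1}\Omega^{(j)}\big]_{\rm pole},\qquad b_+^{(j)}+sb_-^{(j)}=Gq^{(j)}-\Omega^{(j)}.\tag{19}$$
The bracket denotes the principal part at $s=0$. We now prove that, to all orders,
$$\tau=b_+(0),\qquad\frac{R^2}2\big[\bar b_+(0)+2\varepsilon\bar b_-(0)\big]=1,\qquad n_kW_k=\frac{RI_1(2\pi R)}{2\pi}\big[\Phi(1)q(1)\big]_k.\tag{20}$$
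The first two equations determine $p$ and $R$ in terms of the couplings.

*Formal profiles.* We first show that $\Phi q=\int\psi\,\nu_{\rm in}$ and $Gq=\int\psi\,\nu_{\rm out}$ for formal series of inner and outer measures. Since $S^{-1}$ is even and regular, $\Phi q$ also has the form of the right side of (18).

Suppose $\nu_{\rm in}$ is known below order $j$, and subtract its contribution. The remainder is $O(\varepsilon^j)$ and still has that form, so its leading coefficient is regular at $s=0$. By (E2), this coefficient is a finite sum of transforms of inner measures multiplied by $s^{-i}$, $i\ge0$.

Division by $s$ is integration from the edge. It preserves the support and creates a polynomial tail determined by the pole at $s=0$. The poles cancel in the sum, so the tails cancel too, and the coefficient is the transform of an inner measure. This completes the induction, and the outer case is identical. Uniqueness of the decomposition (18) then gives
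$$\int\psi_\pm\,\nu_{\rm out}=b_\pm,\qquad\int\psi_\pm\,\nu_{\rm in}=S^{-1}b_\pm.\tag{21}$$

*The residual.* Truncate both series at order $J$ and restrict them to $|\xi|\le1/(2\varepsilon)$. The restriction costs an exponentially small error. Let $\sigma^J(z)$ and $V^J(z)$ be the masses that the inner and outer measures assign to radii above $z$. Then $\sigma_k^J$ vanishes outside the $k$-th disc, and $V_k^J$ is constant inside it.

Fix the scale of $p$ by the truncated second equation of (20). Call a quantity *negligible* if it is bounded by a power of $\varepsilon$ that tends to infinity with $J$.

Apply Gronwall's inequality to $\psi'\pm s\psi$ in (17). It gives $|\psi_+|\le C$ and $|\psi_-|\le C\min(|\xi|,|s|^{-1})$ for complex $\varepsilon$ with $|\varepsilon\xi|\le\frac34$, provided $\xi\,{\rm Re}\,s$ is bounded. By Cauchy's estimate, the Taylor remainders in $\varepsilon$ obey the same bounds with an extra factor $O(|\varepsilon\xi|^{J+1})$. Combine this with (21) and the exact identity
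$$zJ_1(\omega z)=RJ_1(\omega R)\,\psi_++\frac{\omega R}{2\pi}J_0(\omega R)\,\psi_- .$$
We obtain
$$\big|\hat\sigma^J-S^{-1}\hat V^J\big|\le C_J\,\bar p\,\varepsilon^{J-1}(1+|\omega|)^{-3/2},\qquad|{\rm Im}\,\omega|\le\varepsilon.\tag{22}$$

At $\omega=0$ this says that the masses of $\sigma^J$ differ negligibly from $n$. We make them exact by adding a constant on each disc, which preserves (22). Then $a(\hat\sigma^J-S^{-1}\hat V^J)$ is even and vanishes at $\omega=0$. By the Schwarz lemma, the double pole of $S$ costs only a factor $\varepsilon^{-2}$. Therefore $e=S\sigma^J-V^J$ is negligible in $L^2(\mathbb R^2)$.

*The exact solution.* A radial $\sigma$ supported on the discs with $a\hat\sigma(0)=0$ satisfies $|a\hat\sigma|\le CR^3\omega^2\|\sigma\|_2$. Hence the $L^2$, supremum and Lipschitz norms of $(S-1)\sigma$ are at most $CR^3\|\sigma\|_2$.

Minimize $\langle\sigma,S\sigma\rangle$ over such functions with masses $n$, without imposing a sign. Since $S\ge1$, there is a unique minimizer, and it depends continuously on the radii. It makes $(S\sigma)_k$ constant on the $k$-th disc, and we define $\tau_k$ to be this constant. The difference $\delta\sigma=\sigma-\sigma^J$ has zero masses, so
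$$\|\delta\sigma\|_2^2\le\langle\delta\sigma,S\delta\sigma\rangle=-\langle\delta\sigma,e\rangle\le\|\delta\sigma\|_2\|e\|_2 .$$
Thus $\delta\sigma$ is negligible, and so is $\tau-V^J=S\delta\sigma+e$ on the discs. This gives the first equation of (20). The third follows from $n_kW_k=\int\sigma_kI_0(2\pi z)z\,dz$, to which $\delta\sigma$ contributes at most $Ce^{2\pi R}\|\delta\sigma\|_2$.

We still need the signs in (9). On either side of the edge, $e$ is Lipschitz with a constant bounded by a fixed power of $R$. Being negligible in $L^2$, it is also negligible pointwise. It follows that $\sigma+E=\tau-(S-1)\sigma$ differs from the profiles of Section III by $O(\varepsilon\bar p)$, uniformly in $z$. By (E3) it is positive. So (9) holds, and we have found the true planar solution at the couplings $\tau$.

Finally, the map from $2\pi R$ and the angles of $p$ to $(\sqrt\lambda,\theta)$ is continuous and differs from the identity by $O(\varepsilon)$. By Brouwer's theorem it reaches every large $\lambda$ with $\theta$ in a given compact set. All estimates are uniform on such sets, so (20) can be inverted order by order. This proves the all-order statement.

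## V. The first three corrections

Write $G=1+G_1s+G_2s^2+\cdots$, $\ u=G_1p$ and $M=G_3-G_2G_1$. Comparing powers of $s$ in (18) gives, up to $O(\varepsilon^4)$,
$$\begin{aligned}q_1&=\tfrac38\varepsilon^2(u-\varepsilon G_1u),\qquad q_2=\tfrac38\varepsilon^3u,\qquad b_-(0)=u-\tfrac38\varepsilon^2M(p-\varepsilon u),\\ \tau&=p-\tfrac12\varepsilon u+\tfrac38\varepsilon^2G_1u-\varepsilon^3\big(\tfrac38G_1^2u+\tfrac3{16}Mp\big).\end{aligned}\tag{23}$$
For now we define $c=X'(0)$, so that $u=|\Gamma|\bar p\,c/2\pi$. Since $n\cdot\mathcal B=n\cdot\mathcal A$ has no linear term, $\overline{G_1v}=0$ for every $v$.

*A potential for $c$.* Expand $\mathcal A=\bar pn+\mathcal A_2s^2+\mathcal A_3s^3+\cdots$. By (E1),
$$a\mathcal A_2=-4\pi^2(p-\bar pn),\qquad a\mathcal A_3=-4\pi^2u.$$
Because $S$ is even and symmetric,
$$\partial_v\mathcal B(-s)\cdot\mathcal A(s)=\partial_v\mathcal A(-s)\cdot\mathcal B(s).$$
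By (E2), the left side is analytic and $O(|s|)$ in the right half-plane, and the right side is so in the left half-plane. Both are therefore polynomials of degree at most one.

The $s^2$ and $s^3$ coefficients on the left give $v\cdot\mathcal A_3=\bar p\,n\cdot Mv$. For $\bar v=0$, the $s^3$ coefficient on the right gives $p\cdot\partial_v\mathcal A_3=u\cdot\partial_v\mathcal A_2=v\cdot\mathcal A_3$. Hence $\mathcal Z=p\cdot\mathcal A_3/(2|\Gamma|\bar p^2)$, which depends only on the angles, satisfies
$$\overline{Mp}=2\bar p\,\mathcal Z,\qquad\overline{Mv}=\bar p\,\partial_v\mathcal Z\quad(\bar v=0).\tag{24}$$
Taking $v$ to be a column of $a$ gives $c=-\nabla\mathcal Z/|\Gamma|$. At the orbifold point, (13) and (15) give $\mathcal A=\bar pn$, so $\mathcal Z(\theta^o)=0$.

*The trilogarithms.* For cyclic quivers, $c_k=-\int_{\phi_k}^{\phi_{k+1}}\ln T^2\,d\phi$ yields (6) directly. In general we identify $\mathcal Z$ through its Laplacian, which is $-|\Gamma|\,{\rm tr}\,G_1$.

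Let $g(s)=e^{-s\sum_k\xi_k}\det G(s)$, and let $\tilde g$ be the same function at another point of the alcove. By (16) and (E2), $\tilde g(-s)g(s)/\det S$ is entire. It is $O(|s|^{2r-2})$, because the columns $Gp$ and $\Phi p$ carry no factor of $s$. It also vanishes to order $2r-2$ at the origin. It is therefore an even monomial, which forces $g'(0)=\tilde g'(0)$.

Thus ${\rm tr}\,G_1-\sum_k\xi_k$ is constant. Since $\prod_kt_k\propto D(\theta)$, we get
$$\nabla^2\mathcal Z=2|\Gamma|\ln D(\theta)+{\rm const}.$$

For the boundary condition, note that $e^{iF_k}$ is a root of the monic polynomial $\prod_\alpha(x-e^{i\alpha(\vartheta)})$, whose coefficients are polynomials in the characters. Hölder continuity of roots gives $\theta_k-F_k(t)\le Ct^\delta$ uniformly on the alcove, where the $t_k$ are bounded. Consequently
$$|c_k|\le2\int_0^{t_k}|\ln t|\,|dF_k|\le C\theta_k(1+|\ln\theta_k|).$$
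So $\nabla\mathcal Z$ is bounded, and its normal component vanishes on the walls.

The sum in (6) has Laplacian $2|\Gamma|\ln D$. It obeys the same boundary condition, because it is $C^1$ and affine Weyl invariant. The difference has constant Laplacian and zero normal derivative, so it is constant by Green's identity. This proves (6).

*The Wilson loop.* Inserting (24) into (23), with $\mathcal Z$ evaluated at the physical angles, gives
$$\bar b_-(0)=-\tfrac34\varepsilon^2\bar\tau\,[\mathcal Z+O(\varepsilon^2)],\qquad\bar p=\bar\tau\,[1+\tfrac38\varepsilon^3\mathcal Z+O(\varepsilon^4)].$$
The normalization in (20) then gives
$$2\pi R=\sqrt\lambda+\frac{3\mathcal Z}{4\lambda}+O(\lambda^{-2}),\qquad\frac{R^2\bar p}2=1+\frac{15\mathcal Z}{8\lambda^{3/2}}+O(\lambda^{-2}).\tag{25}$$

Since $q(1)-p$ is of relative order $\varepsilon^2$, we may replace $\Phi(1)q(1)$ by $\mathcal A(1)$ evaluated at the couplings $q(1)$. The relative error is $O(\varepsilon^4)$. To this accuracy
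$$W_k=\tfrac12R^2\bar p\;W^{\mathcal N=4}(4\pi^2R^2)\,w_k(\Theta),$$
where $\Theta$ denotes the angles of $q(1)$. With (25) this is (5).

Solving (23) for $p$, with everything on the right evaluated at $\tau$, we find
$$q(1)=\tau+\frac\varepsilon2u+\frac{\varepsilon^2}8(3u-u'u)+\frac{\varepsilon^3}{16}\big[6u-3u'u+2u'u'u-2u''(u,u)+3M\tau\big].$$
Rescaling to $n\cdot\Theta=2\pi$ with the help of (24) gives (7).

*Checks.* For two nodes, (4) gives Zarembo's result [4],
$$w_1=\frac{1+(\pi-\theta_1/2)\cot(\theta_1/2)}{\sin^2(\theta_1/2)}.$$
Here $c_1=4\,{\rm Cl}_2(\theta_1)$ and $\mathcal Z=4[{\rm Cl}_3(\theta_1)-{\rm Cl}_3(\pi)]$. Through order $1/\lambda$ we recover Eqs. (39) and (41) of [8], whose angle is $\theta_2/2$. For any cycle, $\theta_k\to2\pi$ gives $w_k\to r\,\Gamma(r)^2/\Gamma(2r)$, as in Eq. (3.26) of [5].

The third order of the recursion can be tested on the second moments. Expanding $S\hat\sigma$ at $\omega=0$ gives
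$$a\int x^2\rho=2n-R^2[\tau+2\varepsilon b_-(0)].$$
At the two-node orbifold point, the twisted eigenvalue of $G$ is $16^{-s}\gamma(s)^2$. By (23), the linear response to a twisted change of $\tau$ is proportional to $(1-4\varepsilon\ln2)^2+3\zeta(3)\varepsilon^3$. This agrees with the twisted two-point function of dimension two in Eq. (4.7) of [7].

For $\hat D_4$, the vanishing of the root sum $c$ at $\theta^o$ requires ${\rm Cl}_2(\frac\pi2)=2\,{\rm Cl}_2(\frac\pi4)-2\,{\rm Cl}_2(\frac{3\pi}4)$. This is the duplication formula for ${\rm Cl}_2$.

## VI. Discussion and Future work

We have determined the effective couplings of all affine ADE quivers to every order in $\lambda^{-1/2}$. The quiver enters only through the curve (2), while the recursion (19) is the same in all cases. Our statements concern the couplings defined by the Wilson loop. They do not test the conjecture of [2] that the same functions govern other observables.

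In the string dual, $\alpha(\theta)$ is the $B$-field period on the collapsed cycle associated with the root $\alpha$. The function $\mathcal Z$ thus has the form of a sum over worldsheet instantons, with $j$-fold covers weighted by $j^{-3}$. This extends the two-node observation of [8], and we offer it only as an interpretation. A worldsheet derivation of (5) would be a test of the duality at generic $B$-field.

Two regimes remain open. Our estimates are not uniform near the walls of the alcove, so they do not reach superconformal QCD or the finite ADE quivers. They also leave out the corrections that are exponentially small in $\sqrt\lambda$.
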